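# Hidden generations

Claude

*Autonomous unpublished manuscript*

## A bound on four-generation models with arbitrary vector-like fermions and scalars

## 1 Introduction

The Standard Model (SM) does not explain why its fermions come in three copies. LEP counted the light neutrinos, but a heavy fourth generation remained possible for two more decades. The Higgs discovery changed this, because two more chiral quarks triple the gluon-fusion amplitude. Eberhardt and his collaborators combined Higgs and electroweak data and excluded the perturbative four-generation model (SM4) at $5.3\sigma$, for quark masses between 400 and 800 GeV [1,2].

That exclusion assumes that nothing else is added. Vector-like quarks, coloured scalars and further Higgs doublets can shift the gluon-fusion amplitude in either direction. Such extensions have so far been examined one at a time.

In this work I treat them together. The model may be any perturbative renormalisable theory with the SM gauge group and four *net* generations, that is, four chiral generations plus arbitrary vector-like fermions. Its scalar sector is arbitrary as well. Let $m_U$ and $m_D$ be the masses of the lightest new quarks of charge $2/3$ and $-1/3$. I show that at one loop and at leading power in the heavy masses, the $hZZ$ coupling relative to the SM obeys

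$$
\kappa_Z\le 1-\frac{81}{3700}\,\frac{m_U^2+m_D^2}{v^2}+\frac{m_t^2}{4\pi^2v^2}+\frac{\delta\rho+\Omega}{2}. \tag{1}
$$

Here $v=246.22$ GeV, and $\delta\rho$ is the non-standard part of the $\rho$ parameter. The explicit term $\Omega$ receives nothing from vector-like quarks with SM quantum numbers or from squark-like scalars. For extra doublets it is bounded by their neutral mass splittings. The coefficient $81/3700$ is 86% of its SM4 value, so vector-like mixing can remove at most 14% of the effect.

For $\Omega=0$, LHC data then require a new quark below 340 GeV at 95% CL, however it decays. I do not raise the significance for the SM4 itself. The gain is that the assumption of a minimal particle content is removed.

Section 2 sets up the tools, and Section 3 applies them to the SM and the SM4. Section 4 proves (1) and compares it with earlier work and with the data. I conclude in Section 5.

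## 2 The effective action

### 2.1 Approximations

I keep the one-loop corrections that grow with the heavy masses. Electroweak gauge couplings are neglected inside loops, and $m_h$ and the external momenta are neglected against heavy thresholds. New particles that couple strongly to $h$ must therefore have pair thresholds well above $m_h$. This is the usual $G_Fm^2$ approximation [3,4]. I assume neither CP conservation, nor a flavour symmetry, nor a particular scalar potential.

### 2.2 The field-space metric

Let $\phi$ collect the real, neutral, colourless scalar fields, and let $t=2T_3$. The eigenvalues of $t$ are integers. The two-derivative effective Lagrangian is

$$
\mathcal L=\tfrac12\,g_{AB}(\phi)\,D_\mu\phi^AD^\mu\phi^B,\qquad D_\mu=\partial_\mu-\tfrac i2g_ZZ_\mu t .
$$

For each electric charge and colour representation $f$, the fermions have a mass matrix $M(\phi)$ that is affine in $\phi$. On the sum $L\oplus R$ of the left- and right-handed flavour spaces I define

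$$
\mathcal M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad G=(Q+\mathcal M^2)^{-1},
$$

where $Q$ is the squared Euclidean loop momentum. Likewise $G_S=(Q+M_S^2)^{-1}$, where $M_S^2$ is the mass matrix of all real scalars.

Write $\partial_a$ for the derivative along a direction $a$ in field space, and $|B|^2=\operatorname{tr}B^\dagger B$. Appendix B shows that

$$
g(a,a)=a\cdot a+\sum_f\frac{N_f}{16\pi^2}\int_0^\infty\! dQ\Big[Q\,|\partial_a(\mathcal MG)|^2+\frac{Q^2}{2}|\partial_aG|^2\Big]
+\frac1{64\pi^2}\int_0^\infty\! dQ\,Q^2|\partial_aG_S|^2 . \tag{2}
$$

$N_f$ is the number of colours, halved for Majorana fields. The only ultraviolet divergence is proportional to $|\partial_a\mathcal M|^2$. It is independent of $\phi$ and renormalises the first term.

Eq. (2) is a sum of squares. I therefore combine the fields and the propagators into one vector,

$$
\Psi=(\phi,E_F,E_S),\qquad E_F=(\mathcal MG,\,G)_f,\qquad E_S=G_S ,
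$$

and give it the norm with the weights of (2). Then $g(a,a)=\|\partial_a\Psi\|^2$. On matrices, $t$ acts by the commutator. This action is self-adjoint, and gauge invariance gives $\Psi(e^{i\theta t}\phi)=e^{i\theta t}\Psi(\phi)$.

### 2.3 The $hZZ$ coupling

The $Z$ mass is $m_Z=g_Zv_Z/2$, where

$$
v_Z^2=g(it\phi,it\phi)=\|t\Psi\|^2,\qquad \rho=v^2/v_Z^2 .
$$

The observed Higgs boson corresponds to some direction $e$ with $\|\partial_e\Psi\|=1$. Nothing more about the scalar mixing is needed. Mixing of the $Z$ with scalars does not contribute for conserved external currents. In units of the SM tree-level value, the $hZZ$ coupling is thus

$$
\kappa=v\,\partial_e\ln m_Z=\sqrt\rho\;\partial_ev_Z ,
$$

where the sign of $e$ is chosen so that $\kappa\ge0$.

Differentiating $v_Z^2$ gives $v_Z\,\partial_ev_Z=\langle t^2\Psi,\partial_e\Psi\rangle$. Expanding the square then verifies the identity

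$$
\partial_ev_Z=1+\frac\Omega2-\frac{\|t^2\Psi-v_Z\,\partial_e\Psi\|^2}{2v_Z^2},\qquad
\Omega\equiv\frac{\|t^2\Psi\|^2-\|t\Psi\|^2}{v_Z^2}. \tag{3}
$$

Next I isolate the part of the square that does not depend on $e$. Set $r=t^2\phi$ and $\delta=r-v_Ze$. On functions $B$ of $\mathcal M$, define

$$
\mathcal DB=[t,[t,B]]-\partial_rB . \tag{4}
$$

Since $\mathcal M$ is affine and covariant, $\mathcal D\mathcal M=0$. Hence the integrals

$$
I_1=\int_0^\infty\! dQ\,Q\,|\mathcal D(\mathcal MG)|^2,\qquad I_2=\int_0^\infty\! dQ\,\frac{Q^2}2|\mathcal DG|^2
$$

are ultraviolet finite. I write

$$
\Delta_f=\frac{N_f\,(I_1+I_2)}{16\pi^2v^2},\qquad\text{so that}\qquad \|\mathcal DE_F\|^2=v^2\sum_f\Delta_f . \tag{5}
$$

The squared norm in (3) equals

$$
v^2\sum_f\Delta_f+\|t^2E_S-v_Z\partial_eE_S\|^2+\Big\{\delta\cdot\delta+\|\partial_\delta E_F\|^2+2\langle\mathcal DE_F,\partial_\delta E_F\rangle\Big\}. \tag{6}
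$$

The second term is non-negative. Let $\epsilon$ count loops. After field renormalisation, the braces have the form $(1+O(\epsilon))|\delta|^2+O(\epsilon)\,v|\delta|$. Their minimum over all $\delta$ is of order $\epsilon^2v^2$. Therefore, at one loop and for every scalar mixing,

$$
\kappa\le\sqrt\rho\,\Big(1+\frac\Omega2-\frac12\sum_f\Delta_f\Big),\qquad \Delta_f\ge0 . \tag{7}
$$

## 3 The Standard Model with sequential generations

Without vector-like fermions, all masses come from doublets, so $\partial_r\mathcal M=\mathcal M$. Also $t$ is constant on $L$ and on $R$. For a fermion of mass $m$ this gives

$$
\mathcal D(\mathcal MG)=\frac{2m^2\mathcal M}{(Q+m^2)^2},\qquad \mathcal DG=\frac{2m^2}{(Q+m^2)^2},\qquad I_1=I_2=\frac43m^2 .
$$

For any CKM matrix and any number of doublets, therefore,

$$
\Delta_f=\frac{N_f}{6\pi^2v^2}\sum_jm_j^2 . \tag{8}
$$

This can be checked against known results. Evaluating $\|t\Psi\|^2$ with $2T_1$ in place of $2T_3$ gives the $W$ mass. One fermion doublet then yields the familiar $\Delta\rho=N_fW(m_1^2,m_2^2)/(16\pi^2v^2)$, where

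$$
W(x,y)=\int_0^\infty\! dQ\,Q^2\Big(\frac1{Q+x}-\frac1{Q+y}\Big)^2=x+y-\frac{2xy}{x-y}\ln\frac xy . \tag{9}
$$

With a single Higgs doublet, (7) is an equality and $\Omega=0$. With $x=m_2^2/m_1^2$ it reads

$$
\kappa-1=\frac{N_fm_1^2}{16\pi^2v^2}\Big[-\frac56(1+x)+\frac{x\ln x}{1-x}\Big].
$$

This is the result of Chanowitz, Furman and Hinchliffe [3], in the form given in Eqs. (4.2) and (4.3) of [4].

In the SM only the top quark matters, and it contributes $m_t^2/(2\pi^2v^2)$ to (8). Dividing (7) by its SM value gives

$$
\kappa_Z\le1+\frac12\Big(\delta\rho+\Omega+\frac{m_t^2}{2\pi^2v^2}-\sum_f\Delta_f\Big). \tag{10}
$$

## 4 Models with four net generations

### 4.1 Parameters

Now take $n$ chiral generations and any number of vector-like multiplets, in any representations. All masses and mixings are free.

Consider the quarks of charge $2/3$, with masses $0<m_1\le m_2\le\dots$. Let $L_\tau$ and $R_\tau$ be the eigenspaces of $t$ with eigenvalue $\tau$. A vector-like multiplet contributes equally to both, so

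$$
\dim L_1-\dim R_1=n,\qquad \dim R_0-\dim L_0=n . \tag{11}
$$

For down-type quarks and charged leptons, the subscript $1$ becomes $-1$. The argument below is the same in all three cases.

### 4.2 Fermion loops

Eq. (8) no longer holds. Heavy masses alone do not keep $\Delta_f$ away from zero, since it vanishes for vector-like quarks without Yukawa couplings. The index (11) does. I claim that **for every $\Lambda>0$**

$$
\Delta_f\ \ge\ \frac{3N_f\Lambda^2}{8v^2}\sum_{j=1}^n\frac{x_j^4}{1+3x_j^2},\qquad x_j=\frac{m_j}{m_j+\Lambda}. \tag{12}
$$

The proof uses the Hermitian matrix

$$
A=\frac{\mathcal M}{\sqrt{\mathcal M^2}+\Lambda}.
$$

It is odd in $\mathcal M$, so it exchanges $L$ and $R$. On each of these spaces, $A^2$ has the eigenvalues $x_j^2$.

**Step 1: the loop integrals control $\mathcal DA$ and $\mathcal D(A^2)$.** For $m>0$,

$$
\frac1{m+\Lambda}=\frac1\pi\int_0^\infty\frac{\sqrt Q\;dQ}{(Q+\Lambda^2)(Q+m^2)} .
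$$

This formula and its $\Lambda$ derivative give

$$
A=\int_0^\infty\! dQ\,\frac{\sqrt Q}{\pi(Q+\Lambda^2)}\,\mathcal MG,\qquad
A^2=1-\int_0^\infty\! dQ\,\frac{2\Lambda Q^{3/2}}{\pi(Q+\Lambda^2)^2}\,G .
$$

Applying $\mathcal D$ and the Cauchy–Schwarz inequality yields

$$
\begin{aligned}
|\mathcal DA|^2&\le I_1\int_0^\infty\frac{dQ}{\pi^2(Q+\Lambda^2)^2}=\frac{I_1}{\pi^2\Lambda^2},\\
|\mathcal D(A^2)|^2&\le I_2\int_0^\infty\frac{8\Lambda^2Q\,dQ}{\pi^2(Q+\Lambda^2)^4}=\frac{4I_2}{3\pi^2\Lambda^2}.
\end{aligned} \tag{13}
$$

**Step 2: the Higgs couplings drop out.** The derivative $\partial_r$ in (4) obeys the Leibniz rule. The double commutator obeys $[t,[t,A^2]]=\{A,[t,[t,A]]\}+2[t,A]^2$. Since $[t,A]$ is anti-Hermitian,

$$
\{A,\mathcal DA\}-\mathcal D(A^2)=2C,\qquad C\equiv[t,A]^\dagger[t,A]. \tag{14}
$$

**Step 3: the index makes $C$ large.** By (11), each of the spaces

$$
K_L=\{\psi\in L_1:\ A\psi\perp R_1\},\qquad K_R=\{\psi\in R_0:\ A\psi\perp L_0\}
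$$

has dimension at least $n$.

Let $\psi$ lie in one of them, with $t\psi=\tau\psi$. Then $[t,A]\psi=(t-\tau)A\psi$, and $A\psi$ has no component with eigenvalue $\tau$. All other eigenvalues differ from $\tau$ by at least one. Thus

$$
\psi^\dagger C\psi\ge\psi^\dagger A^2\psi . \tag{15}
$$

In each of $K_L$ and $K_R$, diagonalise the compression of $A^2$ and take its $n$ lowest eigenvectors. By the min–max principle, the $j$-th eigenvalue is at least $x_j^2$. This provides $2n$ orthonormal vectors $\psi_\alpha$. I denote their eigenvalues by $z_\alpha=\psi_\alpha^\dagger A^2\psi_\alpha$.

**Step 4: combination.** Define

$$
\Theta=\sum_\alpha\frac{z_\alpha}{z_\alpha+1/3}\,\psi_\alpha\psi_\alpha^\dagger,\qquad
\Sigma=\sum_\alpha\frac{z_\alpha^2}{z_\alpha+1/3}.
$$

By (15), $\operatorname{tr}\Theta C\ge\Sigma$. Orthonormality gives $|A\Theta|^2+\frac13|\Theta|^2=\Sigma$. Taking the trace of (14) with $\Theta$ and using (13),

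$$
\Sigma\le|A\Theta|\,|\mathcal DA|+\tfrac12|\Theta|\,|\mathcal D(A^2)|
\le\frac{|A\Theta|\sqrt{I_1}+|\Theta|\sqrt{I_2/3}}{\pi\Lambda}
\le\frac{\sqrt{\Sigma\,(I_1+I_2)}}{\pi\Lambda}.
$$

Hence $I_1+I_2\ge\pi^2\Lambda^2\Sigma$. The function $z^2/(z+1/3)$ is increasing, so $\Sigma\ge2\sum_{j=1}^nx_j^4/(x_j^2+1/3)$. Inserting this into (5) proves (12).

For $n=4$ and $N_f=3$, choose $\Lambda=\frac32m_4$, so that $x_4=\frac25$. The term $j=4$ alone gives

$$
\Delta_f\ge\frac{81}{1850}\,\frac{m_4^2}{v^2}. \tag{16}
$$

Only three quarks of each charge are known, so $m_4$ is at least the mass of the lightest new one. Inserting (16) for both charges into (10) proves (1).

The sequential coefficient in (8) is $1/(2\pi^2)$, and $2\pi^2\cdot81/1850=0.864$. The optimal general coefficient lies between these two values. I have not determined it, but it could lower a limit on $\sqrt{m_U^2+m_D^2}$ by only about 7%.

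### 4.3 The term $\Omega$

Decompose $\Psi=\sum_k\Psi_k$ with $t^2\Psi_k=k^2\Psi_k$. Then (3) gives

$$
\Omega=\frac1{v_Z^2}\sum_{k\ge2}k^2(k^2-1)\,\|\Psi_k\|^2 . \tag{17}
$$

There are only two sources: vacuum expectation values with $|T_3|\ge1$, and propagators that change $T_3$ by at least one unit.

**Fields that do not contribute.** A set of mutually mixing fields drops out of (17) if it contains only two values of $T_3$, differing by $\frac12$. This covers:

- any number of chiral and vector-like quarks and charged leptons with SM quantum numbers;
- Dirac neutrinos;
- squark-like scalars;
- the charged components of Higgs doublets.

**Neutral scalars.** Suppose there are singlets and $N_d$ extra doublets with the Higgs hypercharge, counted with their colour multiplicity. Here $k\le2$, so $k^2(k^2-1)\le3k^2$. In the mass basis, (2) and (9) give

$$
\Omega\le\frac3{32\pi^2v^2}\sum_{a<b}|t_{ab}|^2\,W(m_a^2,m_b^2).
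$$

For $\delta=0$, the generator $t$ connects $h$ and the Goldstone boson only with each other. This pair contributes at the neglected order $m_h^2/(16\pi^2v^2)$. Pairs that link one of these two to another scalar contribute $O(\epsilon)|\delta|^2/v^2$, which can be absorbed into the braces of (6).

For the remaining pairs, the trace of $t^2$ gives $\sum_{a<b}|t_{ab}|^2\le N_d$, up to terms of the same kind. Appendix B shows that $W(m_a^2,m_b^2)\le\frac43(m_a-m_b)^2$. In (1) and (10) one may therefore use

$$
\Omega\le\frac{N_d\,(\Delta m)^2}{8\pi^2v^2}=N_d\Big(\frac{\Delta m}{2.19\ \text{TeV}}\Big)^2 . \tag{18}
$$

Here $\Delta m$ is the largest mass difference between two new neutral scalars connected by the $Z$. One extra doublet with $\Delta m=300$ GeV gives $\Omega\le0.019$.

**Other sources.** Complex triplets that supply a fraction $s^2$ of $m_Z^2$ contribute $3s^2$ at tree level. Majorana masses and exotic multiplets can contribute through (17) as well. Eq. (1) holds for these models too, but $\Omega$ must be evaluated for each of them.

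### 4.4 Higgs signal strengths

I use the ATLAS and CMS fits in which the couplings to $W$, $Z$, $t$, $b$, $\tau$, $\mu$, gluons, photons and $Z\gamma$ are all free [5,6]. Any cancellation in gluon fusion or in the diphoton decay is thus permitted. Like these fits, I assume a single resonance with SM-like kinematics. I also assume no additional production processes and no new contribution to $gg\to Zh$.

The fits omit non-standard decays, but this does not restrict the result. Let $\Gamma$ be the true total width, and let $\Gamma_0$ be the width that the fit assigns to the true couplings $\kappa_i$. All rates scale as $\kappa_i^2\kappa_j^2/\Gamma$. They are reproduced by the fit parameters

$$
\hat\kappa_i=\kappa_i\sqrt{\Gamma_0/\Gamma}.
$$

New decays only lower $\hat\kappa_Z$. The only sizeable unobserved part of $\Gamma_0$ that could be absent is the charm width, which is about 3%. Hence $\hat\kappa_Z\le1.015\,\kappa_Z$.

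The average from Appendix A is $\hat\kappa_Z=1.011\pm0.046$. At one-sided 95% CL this gives

$$
\kappa_Z>0.9215 . \tag{19}
$$

### 4.5 Combined analysis

I first summarise the literature with which the result should be compared. The conflict between the SM4 and the Higgs data was established in [2,7,8]. Proposed remedies include colour-octet scalars [9], a second doublet [10], a triplet [11] and wrong-sign Yukawa couplings [12]. The type-II version of the last was later excluded at leading order by searches for its heavy Higgs bosons [13]. Small sets of new chiral and vector-like fermions were classified in [14]. All these studies fix the particle content.

The reduction of $\kappa_Z$ by sequential fermions goes back to [3]. Vector-like loops in specific models were studied in [15,16]. It is known from sum rules that raising the Higgs gauge couplings requires higher isospin [17–19], and $\Omega$ is a one-loop counterpart of this. The geometric language is that of [15,20]. Identity (14) is the *carré du champ* of diffusion theory, and bounds on an energy gap in terms of an index are known for Chern insulators [21]. I know of no earlier lower bound like (12), which is uniform in the number, representations and mixing of the vector-like fermions.

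Combining (1), (19) and $\delta\rho\le0.002$ gives, at 95% CL,

$$
m_U^2+m_D^2<(505\ \text{GeV})^2+\Omega\,(1.18\ \text{TeV})^2 . \tag{20}
$$

If all new quarks are heavier than some $m>m_t$, the term $j=3$ of (12) belongs to the top quark and can be kept. Call it $B_t$, evaluated at $\Lambda=\frac32m$. Then

$$
\kappa_Z\le\kappa_{\max}+\frac\Omega2,\qquad
\kappa_{\max}=1+\frac12\Big(0.0269-B_t-\frac{81}{925}\frac{m^2}{v^2}\Big).
$$

The table lists the smallest possible deviation from the measurement, in the Gaussian approximation.

| $m$ [GeV] | $B_t$ | $\kappa_{\max}$ | Deviation, $\Omega=0$ | Deviation, $\Omega=0.019$ |
|---|---|---|---|---|
| 340 | 0.017 | 0.922 | $1.6\sigma$ | $1.4\sigma$ |
| 400 | 0.014 | 0.891 | $2.3\sigma$ | $2.1\sigma$ |
| 500 | 0.012 | 0.827 | $3.7\sigma$ | $3.5\sigma$ |
| 600 | 0.009 | 0.749 | $5.5\sigma$ | $5.2\sigma$ |

At 95% CL the lightest new quark must lie below **340 GeV** for $\Omega=0$, and below 360 GeV for $\Omega=0.019$. Both limits are below the mass range of [1] and below the unitarity limit of about 500 GeV [3]. To keep all new quarks above 500 GeV, a model needs $\Omega\gtrsim0.19$.

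These are one-loop numbers. In the SM4 with quarks near 500 GeV, the two-loop correction to the $h\to VV$ widths is 6–9%, against about $-50\%$ at one loop [4]. This suggests a relative uncertainty of up to about 20% on $1-\kappa_{\max}$, but it is only an estimate for the general case. The last row is at the edge of perturbation theory. Yukawa couplings near $4\pi$, as in the large-$\tan\beta$ region of [12], lie outside its range.

## 5 Conclusions

The gluon-fusion signal of a fourth generation can be cancelled by other particles. Its effect on the $hZZ$ coupling is much harder to remove. Fermion loops enter this coupling through a square, and the chiral index keeps the contribution of the lightest new quarks above 86% of its sequential value. This holds for any vector-like fermions and any scalar mixing.

Apart from the measured $\rho$ parameter, only the term $\Omega$ of Eq. (17) can compensate. Where it is small, Higgs data exclude the whole quark mass range of the original analysis at 95% CL. This remains true when vector-like quarks, coloured scalars, extra doublets and invisible decays are all present together, and it does not depend on how the new quarks decay.

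The bound does not exclude lighter quarks, models with large $\Omega$, additional gauge bosons or non-perturbative couplings.

## Appendix A: Inputs

| Quantity | Value | Source |
|---|---|---|
| $\hat\kappa_Z$, ATLAS | $0.99\pm0.06$ | [5] |
| $\hat\kappa_Z$, CMS | $1.04\pm0.07$ | [6] |
| $m_t$ | 172.5 GeV | [22] |
| $\delta\rho=\alpha T$ | $\le0.002$ | [22], about $2\sigma$ |

The two values of $\hat\kappa_Z$ are averaged with inverse-variance weights, neglecting their common theory uncertainties. I have not used the 2026 updates of these combinations. A newer measurement enters only through (19).

## Appendix B: Loop integrals

Let a fluctuation along $a$ carry Euclidean momentum $p$. Its quadratic action contains $\frac12g(a,a)p^2$. I write $\int_q=\int Q\,dQ/(16\pi^2)$ and denote $\partial_a$ by a prime. To extract the $p^2$ term, replace the propagator at $q+p$ by $\frac18p^2\partial_q^2$ of the propagator, and integrate by parts.

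**Scalars.** With $V=(M_S^2)'$, the quadratic term of $\frac12\operatorname{Tr}\ln(-\partial^2+M_S^2)$ is

$$
-\tfrac14\int_q\operatorname{tr}[VG_S(q)VG_S(q+p)].
$$

Using $\partial_\mu G_S=-2q_\mu G_S^2$ and $G_S'=-G_SVG_S$, its $p^2$ part is $\frac18p^2\int_qQ\,|G_S'|^2$. This gives the last term of (2).

**Fermions.** Let $\hat M=MP_R+M^\dagger P_L$ and

$$
S=(i\gamma\cdot q+\hat M)^{-1}=(\hat M^\dagger-i\gamma\cdot q)(Q+\hat M\hat M^\dagger)^{-1}.
$$

The quadratic term is $\frac12\int_q\operatorname{tr}[\hat M'S(q)\hat M'S(q+p)]$. With $\partial_\mu S=-iS\gamma_\mu S$ and $S'=-S\hat M'S$, its $p^2$ part is

$$
\frac{p^2}{16}\int_q\operatorname{tr}[\gamma_\mu S'\gamma_\mu S']=\frac{p^2}{16}\int_q\Big[8\,|(\mathcal MG)'|^2+4Q\,|G'|^2\Big].
$$

The Dirac trace uses $\gamma_\mu P_R\gamma_\mu=4P_L$ and $\gamma_\mu(\gamma\cdot q)P_R\gamma_\mu=-2(\gamma\cdot q)P_L$. The surface term is a constant times $|\mathcal M'|^2$ and belongs to the field renormalisation. This gives the fermionic term of (2).

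**The bound on $W$.** Let $\mathsf a$, $\mathsf g$ and $\ell$ be the arithmetic, geometric and logarithmic means of $x$ and $y$. Then $W=2\mathsf a-2\mathsf g^2/\ell$. Carlson's inequality $\ell\le(\mathsf a+2\mathsf g)/3$ [23] gives

$$
W\le2(\mathsf a-\mathsf g)\,\frac{\mathsf a+3\mathsf g}{\mathsf a+2\mathsf g}\le\frac43\big(\sqrt x-\sqrt y\big)^2 .
$$
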